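# The Complexity Spectrum of Model Checking Hyperproperties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Model checking HyperCTL\* at alternation depth $k$ is complete for $(k-1)$-EXPSPACE. For a fixed formula, the worst case drops to $(k-2)$-EXPSPACE, or to NL if $k=1$. We show that at every depth, all complexities below these bounds occur as well. A nontrivial problem is equivalent to model checking a fixed sentence of depth $k$ if and only if it lies in the corresponding class, and the same holds for fragments when the formula is part of the input. In particular, every nontrivial problem in PSPACE is polynomial-time equivalent to model checking a single $\forall\forall\exists$ sentence. Unless P = PSPACE, one alternation therefore yields infinitely many complexities, and it is undecidable which sentences are tractable.

## 1 Introduction

Logics for hyperproperties compare several executions of a system, and they pay for this in the cost of model checking. Finkbeiner, Rabe and Sánchez [7] extended CTL\* with path variables, obtaining the logic that they called HyperCTL and that is now known as HyperCTL\*. Their main theorem states that model checking at alternation depth $k$ is complete for $(k-1)$-EXPSPACE. In the size of the system alone, depth 1 is NL-complete and depth $k\ge2$ is $(k-2)$-EXPSPACE-complete [4, 8, 14]; see the survey [6]. Further work has refined the depth measure for nested quantifiers [3], proved hardness for formulas of temporal depth one on a fixed system [11], and treated tree-shaped and acyclic systems [2].

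A completeness theorem, however, describes only the hardest formulas of a level. A user has one specification, or one family of specifications, and [7] accordingly asks for efficient fragments. The known results leave room for a simple answer. For instance, each sentence with one alternation might be either tractable or complete for one of a few standard classes.

In this paper we strengthen both completeness theorems to exact characterizations. Each level contains not only a hardest problem of its class but, up to equivalence, *every* nontrivial problem of the class.

| Depth | Problems realized by fixed sentences (Theorem 8) | Problems realized by fragments (Theorem 11) |
|---|---|---|
| 1 | all of NL | all of PSPACE |
| 2 | all of PSPACE | all of EXPSPACE |
| $k\ge3$ | all of $(k-2)$-EXPSPACE | all of $(k-1)$-EXPSPACE |

The earlier completeness results are the case of a complete problem. No restriction is placed on the finite systems being checked.

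The new difficulty is the reduction *from* model checking to the given problem, which has to handle every system. The usual lower bounds use a system that generates all bit sequences. Testing this property is the universality problem for nondeterministic automata, which is PSPACE-complete [13]. A sentence that depends on it is thus of no use for realizing, say, a problem in NP. We require only that the system can postpone certain events for arbitrarily long. This requirement is easy to test and is expressed by a $\forall\exists$ sentence. It also suffices to encode arbitrary data in the relative timing of two executions.

Theorems of this form are known in constraint satisfaction, from Feder and Vardi [5] and Bodirsky and Grohe [1]. Our encoding of machines uses Stockmeyer's counters [16], as in the lower bounds of [15, 14].

Section 2 fixes the definitions. Section 3 introduces an auxiliary logic, and Section 4 simulates it by timing. Section 5 proves the two theorems, Section 6 applies them to the question of efficient fragments, and Section 7 lists what remains open.

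## 2 HyperCTL\*

### 2.1 Preliminaries: Kripke structures and reductions

A *Kripke structure* $K$ has a finite set $S$ of states, an initial state $s_0$, a transition relation in which every state has a successor, and a labeling $\lambda$ of states by sets of atomic propositions. We assume that $K$ interprets the propositions of the formula at hand, and we ignore all others. Since all paths $s_0s_1s_2\dots$ share their first label, we define the *trace* of such a path as $\lambda(s_1)\lambda(s_2)\dots$, with positions numbered from 0. The set of traces is nonempty, compact and $\omega$-regular.

Let $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$. We put
$$\mathcal C_1=\mathrm{NL},\qquad \mathcal C_k=\bigcup_{d}\mathrm{SPACE}(\exp_{k-2}(n^d))\quad(k\ge2).$$
Thus $\mathcal C_2=\mathrm{PSPACE}$ and $\mathcal C_3=\mathrm{EXPSPACE}$. A problem $L\subseteq\{0,1\}^*$ is *nontrivial* if neither it nor its complement is empty.

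We write $\equiv_p$ for equivalence under polynomial-time many-one reductions. We write $\equiv_{\rm NL}$ if the reductions are computed in logarithmic space with NL tests as subroutines; this implies $\equiv_p$. As NL = coNL, each $\mathcal C_k$ is closed under complement and under these NL reductions. For $k\ge2$ it is also closed under polynomial-time reductions.

### 2.2 Syntax and semantics

Formulas are built from atoms $p_x$, for a proposition $p$ and a path variable $x$, using Boolean connectives, $\bigcirc$, $\mathcal U$ and path quantifiers. The operators $\Diamond$, $\Box$ and $\mathcal W$ (weak until) are derived as usual. Temporal operators advance all paths simultaneously.

We never put a quantifier below a temporal operator. Every quantifier therefore ranges over the traces of $K$, the usual prenex rules apply, and our sentences belong to the linear-time fragment HyperLTL [4]. To account for our definition of traces, a $\bigcirc$ is understood in front of the matrix of the prenex form.

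We will need to evaluate an LTL formula $\theta$ on the subsequence of positions that satisfy a formula $\mu$, where $\mu$ holds infinitely often. This *relativization to $\mu$* is $\neg\mu\,\mathcal U\,(\mu\wedge\theta')$, where the prime fixes atoms, commutes with Boolean connectives, and satisfies
$$(\bigcirc\theta)'=\bigcirc(\neg\mu\,\mathcal U\,(\mu\wedge\theta')),\qquad(\theta_1\,\mathcal U\,\theta_2)'=(\mu\to\theta_1')\,\mathcal U\,(\mu\wedge\theta_2').$$

### 2.3 Alternation depth

A prenex sentence has *depth $k$* if it has at most $k$ blocks of like quantifiers. The definition in [7] also charges for until operators. Following the remark on efficiency in that paper, and the later literature, we do not charge for those in the matrix.

For a sentence $\varphi$ and a set $F$ of sentences, let
$$\mathrm{MC}(\varphi)=\{K\mid K\models\varphi\},\qquad \mathrm{MC}(F)=\{(K,\varphi)\mid\varphi\in F,\ K\models\varphi\}.$$
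A *fragment* is a set of sentences that is decidable in polynomial time. We use the known upper bounds.

**Proposition 1** ([8, 14]). *If $\varphi$ has depth $k$, then $\mathrm{MC}(\varphi)\in\mathcal C_k$. If $F$ is a fragment of sentences of depth $k$, then $\mathrm{MC}(F)\in\mathcal C_{k+1}$.*

## 3 A Logic of Columns

Let $\Gamma=\{0,1,\#,\ast\}$, and let $u\in\Gamma^+$ have length $N$. A *column* is a residue class of $\mathbb N$ modulo $N$.

*Column formulas* are built from LTL formulas by Boolean connectives, quantifiers $\exists Y,\forall Y$ over subsets of $\mathbb N$, and quantifiers $\exists^{c}C,\forall^{c}C$ over columns. The LTL formulas are evaluated at position 0, and their atoms are letters and variables. A letter $\gamma$ holds at position $i$ if $u^\omega(i)=\gamma$. A variable holds at $i$ if its value contains $i$.

A formula is $\Sigma_k$ if it has a prenex form with $k$ possibly empty blocks, starting with an existential one. Both sorts of quantifiers count alike, and $\Pi_k$ is defined dually. For a sentence $\Phi$, let $\mathrm{Mod}(\Phi)=\{u\mid u\models\Phi\}$.

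This logic is a variant of monadic logic on grids, where the link between alternation and towers of exponentials is well known [12]. We prove the version that we need in Appendix A.

**Lemma 2.** *Let $k\ge2$, and let $A\subseteq\{0,1\}^+$ be decidable in space $O(\exp_{k-2}(n))$.*

1. *There is a $\Sigma_k$ sentence $\Phi$ with $\mathrm{Mod}(\Phi)=\#A\#\#$. For $k=2$ it has the form $\exists Z_0\dots\exists Z_{d-1}\forall^cC.\,\theta$ with $\theta$ in LTL.*
2. *For $k=2$ there is also a sentence $\exists Z\,\forall^cC.\,\theta$, with $\theta$ in LTL, whose models are the words of $\#A\#\#$ with $\ast^{d-1}$ inserted after each letter.*

*The sentences are computable from a machine for $A$ and its space bound.*

## 4 Timelines

### 4.1 Stretching

Fix a Kripke structure $K$ with state set $S$ and a proposition $m$. The *marks* of a trace are the positions $t_0<t_1<\cdots$ at which $m$ holds. Its *gaps* are the possibly empty intervals of positions strictly between $t_{i-1}$ and $t_i$, where $t_{-1}=-1$. We use the following terms.

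- A trace is *$\ell$-sparse* if it has infinitely many marks and every gap has length at least $\ell$.
- A *seed* is an ultimately periodic $|S|$-sparse trace. Every nonempty $\omega$-regular set of $|S|$-sparse traces contains a seed.
- An *$N$-stretching* of $x$ is a trace of $K$ obtained by inserting into each gap of $x$ an unmarked segment whose length is a multiple of $N$.
- An *$N$-timeline* is a trace with infinitely many marks such that $t_i\equiv i\pmod N$ for all $i$. Equivalently, its gap lengths are all divisible by $N$.

An $N$-stretching of an $N$-timeline is again an $N$-timeline.

**Lemma 3.** *For every seed $x$ and every $N\ge1$ there is a $B\ge1$ with the following property. Whenever $r_0\ge B$ and $r_{i+1}\ge r_i+2B$ for all $i$, some $N$-stretching of $x$ has its $i$-th mark in $(r_i,r_i+B]$ for all $i$.*

*Proof.* The gaps of $x$ have bounded length. Choose $B\ge N|S|$ larger than all these lengths, and fix a path with trace $x$. Each gap has at least $|S|$ positions, and there are fewer than $|S|$ unmarked states. Within each gap, the path therefore traverses a cycle of length at most $|S|$.

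We treat the gaps from left to right. When we reach gap $i$, the preceding mark (or the position $-1$) is at most $r_i-B$. Hence mark $i$ currently lies at or before $r_i$. Inserting $N$ further copies of the cycle moves it to the right by at most $B$. We repeat this until the mark first passes $r_i$. The limit of the process is a path of $K$. ∎

The ability to stretch can be expressed with one alternation. Define
$$\begin{aligned}
\mathit{two}&=\neg m_y\,\mathcal U\,\big(\neg m_y\wedge m_x\wedge\bigcirc(\neg m_y\,\mathcal U\,(\neg m_y\wedge m_x))\big),\\
\mathit{slow}(x,y)&=\Box\Diamond m_y\wedge\big(\Box\Diamond m_x\to \mathit{two}\wedge\Box(m_y\to\bigcirc\mathit{two})\big).
\end{aligned}$$
The second formula says that $y$ has infinitely many marks and that, if $x$ does too, each gap of $y$ contains at least two marks of $x$.

**Lemma 4.**

1. *If $\mathit{slow}(x_h,x_{h+1})$ holds for all $h\ge0$, then $x_{h+1}$ is $h$-sparse for all $h$.*
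2. *For every trace $x$ and every $N$, every seed has an $N$-stretching $y$ with $\mathit{slow}(x,y)$.*

*Proof.* (1) The trace $x_1$ is 0-sparse. Each gap of $x_{h+2}$ contains two consecutive marks of $x_{h+1}$ and the gap between them, so the claim follows by induction.

(2) If $x$ has finitely many marks, take the seed itself. Otherwise apply Lemma 3 with $r_i$ growing so fast that $[0,r_0]$ and each interval $(r_i+B,r_{i+1}]$ contain two marks of $x$. ∎

### 4.2 Encoding sets

Let $x$ have infinitely many marks $t_0<t_1<\cdots$. Relative to $x$, a trace $y$ *encodes* the set
$$\mathrm{set}_x(y)=\{i\mid y\text{ has a mark in }[t_i,t_{i+1})\}.$$
The map $\mathrm{set}_x$ is continuous, because each bit depends on finitely many positions of $y$. We call $x$ *complete* if every subset of $\mathbb N$ is encoded by some trace of $K$.

**Lemma 5.** *For every $N$, every seed has a complete $N$-stretching $x$. Moreover, every set is encoded relative to this $x$ by a trace $y\ne x$.*

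*Proof.* Apply Lemma 3 with $r_i=3B(i+1)$. The resulting trace $x$ has marks with $t_0\ge B$ and $t_{i+1}\ge t_i+2B$. Given an infinite set $I$, apply Lemma 3 to the seed again, now with the sequence $(t_i)_{i\in I}$. We obtain a trace that encodes $I$ and has no mark at $t_0$.

The traces without a mark at $t_0$ form a compact set, so their image under $\mathrm{set}_x$ is closed. This image contains all infinite sets, and these are dense. Hence it contains all sets. ∎

At position $t_i$, the statement $i\in\mathrm{set}_x(y)$ is expressed by
$$\mathit{in}(x,y)=m_y\vee\bigcirc(\neg m_x\,\mathcal U\,(\neg m_x\wedge m_y)).$$
For a column formula $\Phi$, we obtain $\Phi^x$ by relativizing its LTL parts to $m_x$ and then making two replacements. Each quantifier over a set $Y$ becomes a quantifier of the same kind over a path $y$, and the atom $Y$ becomes $\mathit{in}(x,y)$. The translation of letters and columns depends on the application and is subject to the next lemma.

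**Lemma 6.** *Let $u\in\Gamma^N$, and let $x$ be an $N$-timeline. Suppose that each letter $\gamma$ is translated by a formula that holds at position $t$ iff $u^\omega(t)=\gamma$. Suppose also that column variables are translated by formulas whose sets of true positions range over exactly the columns. Then $\Phi^x$ holds iff $u$ satisfies $\Phi$ with set quantifiers restricted to the encoded sets. In particular, if $x$ is complete, then $\Phi^x$ holds iff $u\models\Phi$.*

*Proof.* Since $t_i\equiv i\pmod N$, each translated atom holds at $t_i$ iff the original atom holds at $i$. The claim follows by induction on $\Phi$. ∎

Completeness is itself definable. The formula
$$\mathit{inc}(Y,Z)=(Y\wedge\neg Z)\,\mathcal W\,(\neg Y\wedge Z\wedge\bigcirc\Box(Y\leftrightarrow Z))$$
says that $Z=Y+1$, where sets are read as infinite binary numbers with the least significant bit first. Let
$$\mathit{comp}(x)=\Box\Diamond m_x\wedge\forall y\exists z.\,\mathit{inc}^x(y,z).$$

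**Lemma 7.** *The formula $\mathit{comp}(x)$ holds iff $x$ is complete.*

*Proof.* A complete trace clearly satisfies the formula. Conversely, suppose that the formula holds. The family of encoded sets is nonempty and topologically closed, and it contains $Y+1$ whenever it contains $Y$. Under repeated increments, the first $\ell$ bits take all $2^\ell$ values. The family is therefore dense, and so it contains all sets. ∎

## 5 Model Checking

### 5.1 Fixed specifications

**Theorem 8.** *Let $k\ge1$. A nontrivial problem $L$ belongs to $\mathcal C_k$ if and only if $L\equiv_{\rm NL}\mathrm{MC}(\varphi)$ for some sentence $\varphi$ of depth $k$.*

*The sentence needs only four atomic propositions and may begin with either quantifier. For $k=2$, its prefix may be chosen as $\exists\exists\forall$ or as $\forall\forall\exists$.*

We use the propositions $a,a',c,m$. The values of $a,a'$ encode a letter of $\Gamma$, and the *$c$-set* of a trace is the set of positions at which $c$ holds. We call $K$ *well-formed with word $u\in\Gamma^N$* if the following conditions hold.

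- **(W1)** Every trace spells $u^\omega$, and its $c$-set is a residue class modulo $N$.
- **(W2)** In every trace, each mark $t_i$ satisfies $t_i\equiv i\pmod N$.
- **(W3)** Every residue class modulo $N$ is the $c$-set of some $|S|$-sparse trace.

The word $u$ is determined by $K$. We first show that well-formedness is definable with one alternation, and then that it is easy to test.

Let $\alpha(x,y)$ be the conjunction of
$$\begin{aligned}
\alpha_1&=\Diamond c_x\wedge\big(\Diamond(c_x\wedge c_y)\to\Box(c_x\leftrightarrow c_y)\big),\\
\alpha_2&=\textstyle\bigwedge_{p\in\{a,a'\}}\Big(\Box(p_x\leftrightarrow p_y)\wedge\big(\Box(c_x\to p_x)\vee\Box(c_x\to\neg p_x)\big)\Big),\\
\alpha_3&=\nu\wedge\Box(m_x\to\bigcirc\nu),\quad\text{where }\nu=c_y\to\big(\neg m_x\,\mathcal W\,(m_x\wedge c_y)\big).
\end{aligned}$$
Further, let $\beta(x,y)=\Box(c_y\leftrightarrow\bigcirc c_x)\wedge\mathit{slow}(x,y)$.

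**Lemma 9.** *A structure is well-formed iff it satisfies $\forall x\forall y.\,\alpha$ and $\forall x\exists y.\,\beta$.*

*Proof.* Let $K$ be well-formed. Then $\alpha$ follows from (W1) and (W2). Given $x$, let $C$ be the residue class obtained by shifting its $c$-set one step to the left. By (W3) there is a seed with $c$-set $C$. By Lemma 4(2), it has an $N$-stretching $y$ with $\mathit{slow}(x,y)$. Stretching moves the old positions by multiples of $N$. The $c$-set of $y$ thus meets $C$, and it equals $C$ by (W1). Hence $\beta(x,y)$ holds.

Conversely, let $K$ satisfy both sentences. By $\alpha_1$, the $c$-sets are nonempty, and any two are equal or disjoint. By $\beta$, their family is closed under left shifts. In particular, they are all infinite, and one of them, $C_0$, contains 0.

Let $N$ be the least positive element of $C_0$. Shifting $C_0$ by $N$ gives a $c$-set containing 0, which must be $C_0$ again. Thus $C_0=N\mathbb N$. Its shifts are all the residue classes, and these cover $\mathbb N$, so there are no other $c$-sets.

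By $\alpha_2$, all traces spell the same word, and this word is constant on each residue class. This proves (W1).

For (W2), apply $\alpha_3$ to a trace $y$ whose $c$-set contains $t_{i-1}+1$. It gives $t_i\equiv t_{i-1}+1\pmod N$.

For (W3), choose traces $x_0,x_1,\dots$ with $\beta(x_h,x_{h+1})$ for all $h$. Every residue class occurs infinitely often among their $c$-sets, and $x_{h+1}$ is $h$-sparse by Lemma 4(1). ∎

**Lemma 10.** *Given $u$, a well-formed structure with word $u$ can be built in logarithmic space. Given $K$, one can test whether it is well-formed, and if so output its word, in logarithmic space with NL tests.*

*Proof.* For the first claim, take a state $s_0$ and all tuples $(t,r,e,v)\in\mathbb Z_N^3\times\{0,1\}$ in which $v=1$ implies $t=e$. Such a tuple carries the letter $u(t)$. It satisfies $c$ iff $t=r$, and it satisfies $m$ iff $v=1$. Its successors are the states of the form $(t+1,r,e+v,v')$. The successors of $s_0$ are the states $(0,r,0,v)$. The component $e$ counts marks modulo $N$, and marks may be postponed indefinitely, so (W1)–(W3) hold.

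For the second claim, we first observe that $N\le|S|$ in a well-formed structure. Consider a path with $c$-set $N\mathbb N$. If a state repeated among its first $N$ trace positions, the path would contain a cycle without $c$. Looping on this cycle forever would violate (W1).

We therefore try each $N\le|S|$. The only candidate for $u$ consists of the first $N$ letters along any one path, say the path that always takes the first successor. A violation of (W1) or (W2) is witnessed by a finite path. It can be found nondeterministically by storing one state and a constant number of counters bounded by $N$. Given (W1), condition (W3) amounts to one Büchi nonemptiness test for each residue. Each test runs on the product of $K$ with counters, bounded by $|S|$, for the position and the length of the current gap. All these tests are in NL. ∎

*Proof of Theorem 8.* The direction from right to left follows from Proposition 1. For $k=1$, the converse holds with $\varphi=\exists x.\,a_x$, because any two nontrivial problems in NL are equivalent under our reductions.

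Let $k\ge2$, and let $L$ be decidable in space $\exp_{k-2}(p(n))$ for a polynomial $p$. Lemma 2 applies to
$$A=\{0^i1w\mid w\in L,\ i\ge p(|w|)\}.$$
Let $\Phi$ be the sentence given by part 1 if $k\ge3$, and by part 2 if $k=2$. Then $\mathrm{Mod}(\Phi)$ and $L$ reduce to each other in logarithmic space. We construct $\varphi$ such that, for every $K$,
$$K\models\varphi\iff K\text{ is not well-formed, or its word satisfies }\Phi.\tag{1}$$
By Lemma 10, this gives $\mathrm{MC}(\varphi)\equiv_{\rm NL}\mathrm{Mod}(\Phi)$: structures that are not well-formed are mapped to a fixed model of $\Phi$.

In forming $\Phi^x$, we read letters from $a_x$ and $a'_x$. A quantifier over a column $C$ becomes a quantifier over a path $z$, and the atom $C$ becomes $c_z$. In a well-formed structure, this meets the requirements of Lemma 6. Moreover, every trace with infinitely many marks is an $N$-timeline by (W2), and a complete one exists by (W3) and Lemma 5.

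For $k\ge3$, let $\varphi$ be a prenex form of
$$\exists x\exists y.\neg\alpha\ \ \vee\ \ \exists x\forall y.\neg\beta\ \ \vee\ \ \exists x.\big(\mathit{comp}(x)\wedge\Phi^x\big).$$
Since $\mathit{comp}$ has prefix $\forall\exists$, we can choose this prenex form with $k$ blocks. Lemmas 6, 7 and 9 give (1).

For $k=2$, we have $\Phi=\exists Z\forall^cC.\theta$. Let $\mathit{eq}(x,y)$ say that $x$ and $y$ always agree on all four propositions, and put
$$\begin{aligned}
\varphi=\exists x\exists y\forall z.\ \ &\neg\alpha(x,y)\ \vee\ \big(\mathit{eq}(x,y)\wedge\neg\beta(x,z)\big)\\
&\vee\ \big(\neg\mathit{eq}(x,y)\wedge\Box\Diamond m_x\wedge\theta^x(y,z)\big).
\end{aligned}$$
If $K$ is not well-formed, then by Lemma 9 one of the first two disjuncts makes $\varphi$ true.

Now let $K$ be well-formed with word $u$. The first disjunct never holds, and if $x=y$, the second fails for some $z$. So $\varphi$ holds iff there are an $N$-timeline $x$ and a trace $y\ne x$ with $\forall z.\,\theta^x(y,z)$. If these exist, then $Z=\mathrm{set}_x(y)$ witnesses $u\models\Phi$. Conversely, if $u\models\Phi$, they exist by Lemma 5. This proves (1).

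To obtain a leading universal quantifier, apply the construction to the complement of $L$ and negate the sentence. ∎

### 5.2 Fragments

We now let the formula be part of the input. Taking a complete problem $L$ in the next theorem recovers the lower bound of [7].

**Theorem 11.** *Let $k\ge1$. A nontrivial problem $L$ belongs to $\mathcal C_{k+1}$ if and only if $L\equiv_p\mathrm{MC}(F)$ for some fragment $F$ of sentences of depth $k$. The reduction from $L$ needs only one fixed structure with four states.*

*Proof.* The direction from right to left again follows from Proposition 1.

For the converse, we compute from each word $w$, in polynomial time, a sentence $\varphi_w$ over the propositions $c,m$. We let $F$ be the set of these sentences. By conjoining a tautology whose syntax spells $w$, we ensure that $w$ can be read off $\varphi_w$. Then $F$ is decidable in polynomial time.

**A counter.** For path variables $\bar g=g_0,\dots,g_{q-1}$, abbreviate $c_{g_h}$ by $b_h$, and let
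$$\mathit{count}=\bigwedge_{h<q}\Big(\neg b_h\wedge\Box\big(\bigcirc b_h\leftrightarrow(b_h\oplus\textstyle\bigwedge_{i<h}b_i)\big)\Big).$$
This formula says that at every position $t$, the value of $b_h$ is bit $h$ of $t$.

Whether $K\models\exists\bar g.\,\mathit{count}$ is decidable in time polynomial in $|K|$ and $q$. Let $M_1$ and $M_0$ be the Boolean matrices of the transitions whose targets do and do not satisfy $c$, respectively. A suitable $g_h$ exists iff the graph of $M_0^{2^h}M_1^{2^h}$ has an infinite path from $s_0$. This matrix is computed by repeated squaring.

**The case $k=1$.** We evaluate a quantified Boolean formula along the counter, an idea used by Markey and Schnoebelen for compressed paths [10]. Compute a formula $Q_{q-1}b_{q-1}\dots Q_0b_0.\,\chi$, with $q\ge1$, that is true iff $w\in L$. Define
$$E_h\theta=\Big(\neg\bigwedge_{i\le h}b_i\Big)\,\mathcal U\,\Big(\theta\wedge\bigwedge_{i<h}\neg b_i\Big).$$
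At a position $t$ divisible by $2^{h+1}$, this says that $\theta$ holds at $t$ or at $t+2^h$.

Put $\theta_0=\chi$. Let $\theta_{h+1}$ be $E_h\theta_h$ if $Q_h=\exists$, and $\neg E_h\neg\theta_h$ otherwise. By induction, at a position $t$ divisible by $2^h$, the formula $\theta_h$ evaluates the innermost $h$ quantifiers under the assignment given by the remaining bits of $t$.

Let $\varphi_w=\exists\bar g.\,\mathit{count}\wedge\theta_q$. Then $K\models\varphi_w$ iff $K\models\exists\bar g.\,\mathit{count}$ and $w\in L$.

**The case $k\ge2$.** Let $L$ be decidable in space $\exp_{k-1}(p(n))$, where $p(n)\ge n$. Apply Lemma 2(1) to
$$A=\{0^i1w\mid w\in L,\ i\ge2^{p(|w|)}\}$$
to obtain a $\Sigma_k$ sentence $\Phi$. Given $w$, put $q=p(|w|)+3$ and $N=2^q$. Let $u$ be the word $\#0^i1w\#\#$ of length $N$. Then $i\ge2^{p(|w|)}$, so $u\models\Phi$ iff $w\in L$.

Although $u$ is exponentially long, the counter describes it succinctly. The formula $\bigcirc^r\bigwedge_h\neg b_h$ holds exactly at the positions congruent to $-r$ modulo $N$. The letters $\#$ and $1$ are translated by disjunctions of such formulas with $r\le|w|+3$. The letter $0$ holds at all other positions, and $\ast$ holds nowhere.

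A quantifier over a column $C$ becomes a block of quantifiers over $z_0,\dots,z_{q-1}$, restricted by the guard $\bigwedge_h(\Box c_{z_h}\vee\Box\neg c_{z_h})$. The atom $C$ becomes $\bigwedge_h(b_h\leftrightarrow c_{z_h})$. These translations meet the requirements of Lemma 6, provided that $\bar g$ satisfies $\mathit{count}$ and $K$ has traces with $c$-sets $\mathbb N$ and $\emptyset$.

Given the counter, the following quantifier-free formula says that $x$ is an $N$-timeline:
$$\mathit{time}(x)=\Box\Diamond m_x\wedge\nu'\wedge\Box(m_x\to\bigcirc\nu'),\qquad\nu'=\bigwedge_h\Big(b_h\leftrightarrow\big(\neg m_x\,\mathcal U\,(m_x\wedge b_h)\big)\Big).$$
Let $\kappa(x)$ be $\mathit{comp}(x)$ if $k\ge3$, and true if $k=2$. Let $\varphi_w$ be a prenex form with $k$ blocks of
$$\begin{aligned}
\exists\bar g\,\exists z\,\exists z'.\ \ &\mathit{count}\wedge\Box c_z\wedge\Box\neg c_{z'}\ \wedge\\
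&\Big(\exists x\forall y.\neg\big(\mathit{time}(y)\wedge\mathit{slow}(x,y)\big)\ \vee\ \exists x.\big(\mathit{time}(x)\wedge\kappa(x)\wedge\Phi^x\big)\Big).
\end{aligned}$$

Consider two conditions on $K$.

- **(P)** There are traces satisfying $\mathit{count}\wedge\Box c_z\wedge\Box\neg c_{z'}$.
- **(Q)** There is an $|S|$-sparse $N$-timeline.

Assume (P). By Lemma 4, the first disjunct holds iff (Q) fails. If (Q) holds, Lemma 5 provides a complete $N$-timeline, and by Lemmas 6 and 7 the second disjunct holds iff $u\models\Phi$. For $k=2$ we use here that all set quantifiers of $\Phi$ are existential, so that an incomplete timeline cannot make a false sentence true. Altogether,
$$K\models\varphi_w\iff \text{(P) holds, and (Q) fails or }w\in L.$$

Condition (P) is decidable in polynomial time by the counter test and two cycle searches. For (Q), let $M$ and $M'$ be the matrices of the transitions with unmarked and marked targets, respectively. Compute $D=M^N$ by repeated squaring, and let $D^*$ be its reflexive transitive closure. Then (Q) holds iff the graph of $D^{\lceil|S|/N\rceil}D^*M'$ has an infinite path from $s_0$.

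**The reductions.** In both cases, polynomial-time tests either determine whether $K\models\varphi_w$ or show that this is equivalent to $w\in L$. Hence $\mathrm{MC}(F)$ reduces to $L$. Conversely, the fully connected structure with one state for each subset of $\{c,m\}$ generates every trace. It therefore satisfies $\varphi_w$ iff $w\in L$. ∎

**A Remark on Nested Quantifiers.** Both proofs produce prenex sentences. The theorems therefore extend to all of HyperCTL\* under any notion of depth that counts blocks on prenex sentences and satisfies Proposition 1. Also, every fixed HyperCTL\* sentence can be checked in elementary time [7]. So, without any reference to depth, the nontrivial problems equivalent to some $\mathrm{MC}(\varphi)$ are exactly the elementary ones.

## 6 Applications to Efficient Fragments

By Theorem 8, there are $\forall\forall\exists$ sentences whose model checking problems, over all finite structures, are complete for NP, for any level of the polynomial hierarchy, or for PP. Another such sentence has a model checking problem equivalent to graph isomorphism. This is the quantifier prefix of generalized noninterference [6]. At depth 3 we find EXPTIME-complete and NEXPTIME-complete sentences. No finite list of classes covers all cases, and no algorithm recognizes the easy ones.

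**Corollary 12.** *Let $k\ge3$, or let $k=2$ and assume $\mathrm P\ne\mathrm{PSPACE}$.*

1. *The problems $\mathrm{MC}(\varphi)$ with $\varphi$ of depth $k$ fall into infinitely many classes under $\equiv_p$.*
2. *The set of sentences $\varphi$ of depth $k$ with $\mathrm{MC}(\varphi)\in\mathrm P$ is $\Sigma^0_2$-complete. In particular, neither it nor its complement is recursively enumerable.*

*For $k=2$, both claims hold for the prefix $\forall\forall\exists$.*

*Proof.* Fix $H\in\mathcal C_k\setminus\mathrm P$. For $k\ge3$, such a problem exists by the hierarchy theorems.

(1) Ladner [9] showed that for every decidable problem outside P there is another problem outside P that reduces to it in polynomial time, but not conversely. Iterate this starting from $H$, and apply Theorem 8.

(2) The condition says that some clocked polynomial-time machine is correct on all structures. It is $\Sigma^0_2$ because model checking is decidable.

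For hardness, we reduce from the $\Sigma^0_2$-complete question whether a given enumerator $e$ lists only finitely many elements. For $t\ge1$, consider a search that finds, for each of the first $t$ clocked machines, a word longer than $t$ on which that machine disagrees with $H$. The search terminates because $H\notin\mathrm P$. Its running time $\tau(t)$ is at least the length of every word found.

Let $L_e$ consist of the words $w\in H$ for which there is a $t$ with $t<|w|\le\tau(t)$ such that $e$ lists a new element at step $t$. To make $L_e$ nontrivial, we also add the word $0$; it does not contain the word $1$. The condition on $|w|$ is decidable in polynomial time by running each search for $|w|$ steps. Hence $L_e\in\mathcal C_k$.

If $e$ lists finitely many elements, then $L_e$ is finite. Otherwise every clocked machine is wrong about $L_e$ on one of the words found, so $L_e\notin\mathrm P$. Finally, the sentence that Theorem 8 provides for $L_e$ is computable from $e$. ∎

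## 7 Conclusions and Open Problems

We have determined which complexities occur at each alternation depth, both for single sentences and for fragments: the known upper bounds are the only constraint. Efficient fragments of HyperCTL\* can therefore be described by sufficient conditions, but from depth 3 on no decidable condition is also necessary for a sentence to be tractable. The same holds at depth 2 unless P = PSPACE.

The characterization is exact in the number of quantifier blocks, but we have not minimized the number of quantifiers within them. At depth 2 we use three quantifiers, because a set is encoded by one trace relative to another. We do not know whether the prefix $\forall\exists$ already realizes every nontrivial problem in PSPACE. It would also be interesting to know whether a dichotomy reappears for restricted matrices, such as the invariants common in information-flow policies.

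## References

1. M. Bodirsky and M. Grohe. Non-dichotomies in constraint satisfaction complexity. ICALP 2008.
2. B. Bonakdarpour and B. Finkbeiner. The complexity of monitoring hyperproperties. CSF 2018.
3. L. Bozzelli, B. Maubert and S. Pinchinat. Unifying hyper and epistemic temporal logics. FoSSaCS 2015.
4. M. R. Clarkson, B. Finkbeiner, M. Koleini, K. K. Micinski, M. N. Rabe and C. Sánchez. Temporal logics for hyperproperties. POST 2014.
5. T. Feder and M. Y. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory. *SIAM J. Comput.* 28(1), 1998.
6. B. Finkbeiner. Logics and algorithms for hyperproperties. arXiv:2501.08063.
7. B. Finkbeiner, M. N. Rabe and C. Sánchez. A temporal logic for hyperproperties. arXiv:1306.6657, 2013.
8. B. Finkbeiner, M. N. Rabe and C. Sánchez. Algorithms for model checking HyperLTL and HyperCTL\*. CAV 2015.
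9. R. E. Ladner. On the structure of polynomial time reducibility. *J. ACM* 22(1), 1975.
10. N. Markey and Ph. Schnoebelen. Model checking a path. CONCUR 2003.
11. C. Mascle and M. Zimmermann. The keys to decidable HyperLTL satisfiability: small models or very simple formulas. CSL 2020.
12. O. Matz, N. Schweikardt and W. Thomas. The monadic quantifier alternation hierarchy over grids and graphs. *Inf. Comput.* 179(2), 2002.
13. A. R. Meyer and L. J. Stockmeyer. The equivalence problem for regular expressions with squaring requires exponential space. SWAT 1972.
14. M. N. Rabe. *A Temporal Logic Approach to Information-flow Control.* PhD thesis, Saarland University, 2016.
15. A. P. Sistla, M. Y. Vardi and P. Wolper. The complementation problem for Büchi automata with applications to temporal logic. *Theoret. Comput. Sci.* 49, 1987.
16. L. J. Stockmeyer. *The Complexity of Decision Problems in Automata Theory and Logic.* PhD thesis, MIT, 1974.

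## A Encoding Machines in the Logic of Columns

We prove Lemma 2. Put $N_0=N=|u|$ and $N_{j+1}=N_j2^{N_j}$, so that $N_j\ge\exp_j(N)$. A *$T$-ruler* is a set $\{r+iT\mid i\ge0\}$ with $r\in\mathbb N$. For LTL formulas $\eta$ and $\zeta$, let
$$\mathit{step}(Y;\eta,\zeta)=\Box\big(Y\wedge\eta\to\bigcirc(\neg Y\,\mathcal U\,(Y\wedge\zeta))\big).$$
This holds for all $T$-rulers $Y$ iff, for every position $i$, the truth of $\eta$ at $i$ implies that of $\zeta$ at $i+T$. For $T=N$, it suffices to let $Y$ range over the columns.

### A.1 Rulers

We construct $\Sigma_{j+1}$ formulas $R_j(X)$, independent of $u$, that define the $N_j$-rulers. We start with
$$R_0(X)=\exists^cC.\ \neg X\,\mathcal U\,\big(X\wedge\Box(X\leftrightarrow C)\big).$$

For the induction step, an $N_j$-ruler $D$ cuts the positions from $\min D$ on into blocks of length $N_j$. A set $V$ writes a binary number in each block, with the most significant bit first. Let
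$$\mathit{flip}=\bigcirc(V\,\mathcal U\,D),\qquad\mathit{zero}=D\wedge\neg V\wedge\bigcirc(\neg V\,\mathcal U\,D).$$
The first formula says that all later bits of the current block are 1. The second says that a block with value 0 starts here. Define
$$\begin{aligned}
R_{j+1}(X)=\exists D\exists V.\ &R_j(D)\wedge(\neg D\,\mathcal U\,\mathit{zero})\wedge\Box(X\leftrightarrow\mathit{zero})\ \wedge\\
&\forall Y.\ R_j(Y)\to\big(\mathit{step}(Y;V\oplus\mathit{flip},V)\wedge\mathit{step}(Y;\neg(V\oplus\mathit{flip}),\neg V)\big).
\end{aligned}$$
This formula is $\Sigma_{j+2}$. It forces the blocks to count $0,1,2,\dots$ modulo $2^{N_j}$, so $X$ is an $N_{j+1}$-ruler.

Conversely, given such a ruler $X$, start the blocks and the counter at $\min X$. Below $\min X$, define $V$ downwards by $V(i)=V(i+N_j)\oplus\mathit{flip}(i)$. This is possible because $\mathit{flip}(i)$ depends only on later positions. All conjuncts then hold.

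### A.2 Computations

Let $j=k-2$. By tape compression, $A$ is decided by a deterministic one-tape machine with blank symbol $\#$ and initial state $q_{\rm in}$, subject to the following conventions. The input $v$ occupies cells $1,\dots,|v|$. The head starts in cell 1 and stays within cells $1,\dots,\exp_j(|v|)+1$. Halting configurations repeat forever. Let $\Delta$ consist of the tape symbols and the pairs of a state and a tape symbol.

With $\mathit{bit}=0\vee1$, put
$$\mathit{form}(C)=C\to\Big(\#\wedge\bigcirc\big(\mathit{bit}\wedge(\mathit{bit}\,\mathcal U\,(\#\wedge\neg C\wedge\bigcirc(\#\wedge\neg C\wedge\bigcirc C)))\big)\Big).$$
Only the column $N\mathbb N$ satisfies the premise. For this column, the conclusion says that $u^\omega$ begins with $\#v\#\#$ for some $v\in\{0,1\}^+$, and that $|v|+3$ is the least positive multiple of $N$. Here we use that multiples of $N$ carry the letter $\#$ and so cannot fall inside $v$. Hence $\forall^cC.\,\mathit{form}(C)$ says that $u=\#v\#\#$ for some $v\in\{0,1\}^+$.

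Assume that $u$ has this form, and let $T=N_j\ge\exp_j(|v|)+3$. Write each configuration on cells $0,\dots,T-1$, and let $z\in\Delta^\omega$ be the concatenation of the successive configurations. Cells $0$ and $T-1$ are blank and never visited. The machine's local rule $f:\Delta^3\to\Delta$ therefore also applies across configuration boundaries:
$$z(i+1+T)=f\big(z(i),z(i+1),z(i+2)\big)\qquad(i\ge0).$$
Together with $z(0),\dots,z(T)$, this recurrence determines $z$.

We represent $z$ by sets $Z_\sigma$ for $\sigma\in\Delta$. For $Y=T\mathbb N$, the formula
$$\mathit{init}(Y)=Z_\#\wedge\bigcirc\Big(\bigvee_{\gamma\in\{0,1\}}(\gamma\wedge Z_{(q_{\rm in},\gamma)})\ \wedge\ \bigcirc\Big(\big(\bigvee_{\gamma\in\{0,1\}}(\gamma\wedge Z_\gamma)\big)\,\mathcal U\,\big(\#\wedge(Z_\#\,\mathcal U\,(Z_\#\wedge Y))\big)\Big)\Big)$$
prescribes exactly the values $z(0),\dots,z(T)$. Let
$$\mathit{run}(Y)=(Y\to\mathit{init}(Y))\wedge\bigwedge_{\rho,\sigma,\tau\in\Delta}\mathit{step}\big(Y;\ Z_\rho\wedge\bigcirc Z_\sigma\wedge\bigcirc\bigcirc Z_\tau,\ \bigcirc Z_{f(\rho,\sigma,\tau)}\big).$$
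Let $\mathit{acc}$ be an LTL formula saying that the sets $Z_\sigma$ partition $\mathbb N$ and that an accepting state occurs. Then
$$\Phi=\exists(Z_\sigma)_{\sigma\in\Delta}.\ \mathit{acc}\ \wedge\ \big(\forall^cC.\,\mathit{form}(C)\big)\ \wedge\ \forall Y.\big(R_j(Y)\to\mathit{run}(Y)\big)$$
is a $\Sigma_k$ sentence with $\mathrm{Mod}(\Phi)=\#A\#\#$. For $k=2$, we may instead take
$$\exists(Z_\sigma)_{\sigma\in\Delta}\,\forall^cC.\ \mathit{acc}\wedge\mathit{form}(C)\wedge\mathit{run}(C).$$
This proves part 1.

### A.3 One set variable

Write the last sentence as $\exists Z_0\dots\exists Z_{d-1}\forall^cC.\,\theta$, and let
$$\mathit{shape}=\neg{\ast}\wedge\Box\Big(\neg{\ast}\to\bigcirc^d\neg{\ast}\wedge\bigwedge_{0<h<d}\bigcirc^h{\ast}\Big).$$
This formula says that the positions not carrying $\ast$ are exactly the multiples of $d$. Thus a word $u'$ satisfies it iff $u'$ arises from a $\ast$-free word $u$ by inserting $\ast^{d-1}$ after each letter. In that case, the columns of $u'$ that avoid $\ast$ are exactly the sets $dC$, where $C$ is a column of $u$.

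Let $\hat\theta$ be the relativization of $\theta$ to $\neg{\ast}$, with each $Z_h$ replaced by $\bigcirc^hZ$. Tuples $(Z_0,\dots,Z_{d-1})$ correspond bijectively to sets $Z=\{di+h\mid h<d,\ i\in Z_h\}$. Hence
$$\exists Z\,\forall^cC.\ \mathit{shape}\wedge\big(\Box(C\to\neg{\ast})\to\hat\theta\big)$$
has the models required in part 2. All the constructions are effective. ∎
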